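\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\PL}{\mathscr{PL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The ending lamination and Cantor set conjectures]{The ending lamination and Cantor set conjectures for $\SL$ characters of the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

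\begin{abstract}
Tan, Wong and Zhang, following Bowditch, conjectured that the set of end invariants of an $\SL$ character of the one-holed torus determines the character and is a Cantor set, apart from some evident exceptions. We prove an ending lamination theorem for an open set of characters. When the commutator trace $\kappa$ is near $-2$, and in particular in the type-preserving case, this set is dense in the locus where the end invariants are not locally constant. We also show that the Cantor set conjecture holds almost everywhere on each relative character variety, and holds everywhere on it exactly when $\kappa\in[2,\infty)$. For every other $\kappa$ we give counterexamples to both conjectures.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $\X$ denote the variety of $\SL$ characters of a one-holed torus $T$, and $\X_\kappa$ the surface in $\X$ on which the boundary has trace $\kappa$. The end invariants of $\rho\in\X$ are the projective laminations at which simple curves of bounded trace accumulate. They form a closed subset $\E(\rho)$ of a circle. This set was introduced by Bowditch \cite{Bow} for $\kappa=-2$, and in the form used here by Tan, Wong and Zhang \cite{TWZ1,TWZ3}. It extends the ending laminations of Kleinian groups to representations which need not be discrete. The announcement \cite{TWZ1} closes with two conjectures, both going back to \cite{Bow}: that $\E(\rho)$ determines $\rho$, and that $\E(\rho)$ is a Cantor set, provided it is neither too small nor the whole circle. This paper is about these two conjectures.

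Our main result is an ending lamination theorem which assumes no discreteness. If $\kappa$ is near $-2$ and some simple curve has a small non-real trace, then $\E(\rho)$ determines $\rho$ up to signs and complex conjugation, unless $\rho$ is dihedral. For each such $\kappa$ these characters form an open dense subset of the locus where $\E$ is not locally constant, and no such theorem can hold off that locus. The closest earlier result is Minsky's theorem \cite{Min} for discrete faithful type-preserving representations. Its proof uses the geometry of the quotient three-manifold, which is not available here. We recover the character from the way in which $\E(\rho)$ branches.

We next decide the Cantor set conjecture for every $\kappa$. It holds for almost every character in $\X_\kappa$, and it holds for all of them if and only if $\kappa\in[2,\infty)$. It was known for reducible characters, real characters, imaginary characters with $\kappa<2$, and characters with a discrete set of simple traces \cite{TWZ3}; see also Ghazouani and Martin-Baillon \cite{GM} for the real case and Lee and Sakuma \cite{LS} for two-bridge links. For $\kappa>2$ the point is that a character with two end invariants must be real, which extends a theorem of Cantat \cite{Can}.

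Finally we show that the ending lamination conjecture is false without some further hypothesis, already for $\kappa=-2$. For every $\kappa\notin[2,\infty)$, arbitrarily many essentially different characters in $\X_\kappa$ share one countably infinite set of end invariants. For an open set of $\kappa$, uncountably many share the same pair of end invariants. We also disprove Tan's modified Cantor set conjecture, recorded in \cite{LS}.

The results are stated in \S\ref{s:results} and proved in \S\S\ref{s:rigid}--\ref{s:examples}.

\section{{\bf Preliminaries and definitions}}

\subsection{Basic definitions}
Fix a basis $(A,B)$ of the free group $\pi_1(T)$. We identify a character $\rho$ with its triple $(x,y,z)\in\CC^3$ of traces on $A,B,AB$, and write $|\rho|$ for the Hermitian norm. Then $\X_\kappa$ is given by
$$\mu(\rho):=x^2+y^2+z^2-xyz=\kappa+2 .$$
It is smooth for $\kappa\ne\pm2$, and $\X_{-2}$ is singular only at $0$. We call $\rho$ \emph{real} if it lies in $\RR^3$, and \emph{dihedral} if at least two coordinates vanish.

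Let $G$ be the group of order eight generated by complex conjugation and the \emph{sign changes}, which negate two coordinates. Characters in one $G$-orbit are called \emph{equivalent}, written $\rho\sim\rho'$. The group $G$ preserves the modulus of every trace.

\subsection{Simple curves and the Farey triangulation}\label{ss:farey}
A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. When $\rho$ is understood, the traces of curves $X,Y,\dots$ are written $x,y,\dots$. We identify the projective lamination space $\PL$ with $\RR\cup\{\infty\}$, so that the curve homologous to $A^aB^b$ is $a/b$. Curves with intersection number $i(X,Y)=1$ are \emph{neighbors}, and span the \emph{edges} of the Farey triangulation. An edge bounds two closed arcs of $\PL$, called \emph{Farey arcs}, and a triangle cuts $\PL$ into three Farey arcs.

Every curve $W\ne A$ is represented by a word
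\begin{equation}\label{eq:word}
A^{k_1}B\cdots A^{k_m}B,\qquad m=i(W,A),\quad k_j\in\{k,k+1\}\ \text{for some }k\in\ZZ.
\end{equation}
For $l\in\{k,k+1\}$, the number of exponents different from $l$ is $i(W,A^lB)$.

If $Z,Z'$ are the two common neighbors of the edge $(X,Y)$, then $z+z'=xy$. Hence the neighbors $Y_n$ of $X$, listed in order, satisfy $y_{n-1}+y_{n+1}=xy_n$. If $x=\lambda+\lambda^{-1}\ne\pm2$ with $|\lambda|\ge1$, this gives
\begin{equation}\label{eq:nbr}
y_n=P\lambda^n+P'\lambda^{-n},\qquad PP'=\frac{x^2-\mu}{x^2-4}.
\end{equation}
By $[Y_n,Y_{n+1}]$ we mean the Farey arc which does not contain $X$.

Color the curves by their three classes modulo $2$. Each triangle $\Delta$ then carries an ordered triple of traces $\rho_\Delta$, equal to $\rho$ at the base triangle $(A,B,AB)$. Crossing an edge changes this triple by $\tau_3(x,y,z)=(x,y,xy-z)$ or by one of the analogous involutions $\tau_1,\tau_2$. Let $\Lambda$ be the group they generate. Reduced words in the $\tau_j$ correspond to non-backtracking paths from the base triangle in the dual tree. An infinite such path converges to a point of $\PL$, which is irrational exactly when all three letters occur infinitely often. The group $\Lambda$ acts through mapping classes, preserves $\mu$, and commutes with $G$.

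\subsection{End invariants}
The set $\E(\rho)\subset\PL$ consists of the limits of sequences of distinct curves whose traces are bounded. Equivalent characters have the same end invariants. If $\E(\rho)=\E(\rho')$, then $\E(\gamma\rho)=\E(\gamma\rho')$ for all $\gamma\in\Lambda$. We use the following known facts.

\begin{thm}[Tan--Wong--Zhang \cite{TWZ3}]\label{thm:TWZ}
The set $\E(\rho)$ is closed. It equals $\PL$ exactly when $\rho$ is dihedral or comes from an $\mathrm{SU}(2)$ representation, and otherwise it is nowhere dense. If $\rho$ is real or $\kappa=2$, then $\E(\rho)$ has at most one point, is a Cantor set, or equals $\PL$.
\end{thm}

\subsection{Escaping arcs}
The next two lemmas are versions of arguments from \cite{Bow,TWZ2}. Fix $\rho$. A Farey arc with endpoints $Y,Z$ is \emph{escaping} if $|y|,|z|>2$ and the common neighbor $U$ of $Y,Z$ inside the arc has $|u|\ge|yz|/2$. The last condition holds if the other common neighbor $X$ has $|x|\le|yz|/2$.

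An edge is \emph{low} if at least one of its traces has modulus at most $2$. A triangle is \emph{low} if at least two of its traces do. At a low triangle, $|\rho_\Delta|$ is bounded in terms of an upper bound for $|\mu|$.

\begin{lem}\label{lem:esc}
\begin{enumerate}
\item[(a)] In an escaping arc with endpoints $Y,Z$, all traces have modulus at least $\min(|y|,|z|)$, and only finitely many curves have trace below any given bound. So the interior of the arc misses $\E(\rho)$.
\item[(b)] If an edge is not low, then one of its two arcs is escaping.
\item[(c)] Suppose a non-backtracking path crosses only low edges, and no triangle between two of these edges is low. Then these edges have a common endpoint.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $m=\min(|y|,|z|)>2$. Then $|u|\ge\frac m2\max(|y|,|z|)$, so $|yu-z|\ge|yu|/2$ and $|zu-y|\ge|zu|/2$. Thus $U$ divides the arc into two escaping arcs. By induction, curves created at the $n$th subdivision have traces of modulus at least $m(m/2)^n$.

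(b) This follows from $x+u=yz$.

(c) Each of the triangles has exactly one curve whose trace has modulus at most $2$. This curve lies on both crossed edges of the triangle, so it is the same for consecutive triangles.
\end{proof}

\begin{lem}\label{lem:usc}
\begin{enumerate}
\item[(a)] A curve $X$ with $x\notin[-2,2]$ and $x^2\ne\mu$ is not an end invariant.
\item[(b)] Let $I$ be a closed arc which misses $\E(\rho)$ and contains no curve with trace in $[-2,2]$. Then $I$ misses $\E(\sigma)$ for all $\sigma\in\X$ near $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:nbr}, $|y_n|\to\infty$ as $|n|\to\infty$, uniformly for characters near $\rho$. So the arcs $[Y_n,Y_{n+1}]$ are escaping for large $|n|$. By Lemma \ref{lem:esc}(a), a fixed neighborhood of $X$ misses $\E(\sigma)$ for all $\sigma$ near $\rho$.

(b) By compactness it suffices to find such a neighborhood of each $\xi\in I$. If $\xi$ is a curve $X$, then $PP'\ne0$, since otherwise $y_n\to0$ in one direction and $X\in\E(\rho)$. So the proof of (a) applies. If $\xi$ is irrational, the traces along the ray to $\xi$ tend to infinity. At some step the ray therefore replaces $X$ by $U$ across an edge $(Y,Z)$, with $|y|,|z|>2$ and $|u|>|x|$. These inequalities persist near $\rho$, and they make the arc containing $\xi$ escaping.
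\end{proof}

\section{{\bf Statement of results}}\label{s:results}

The two conjectures of \cite{TWZ1,TWZ3} are as follows. The second is stated there with the conclusion $\rho=\rho'$, but it has to be read up to equivalence.

\begin{conj}[Cantor set conjecture]\label{conj:C}
A set $\E(\rho)\neq\PL$ with at least three points is a Cantor set.
\end{conj}

\begin{conj}[Ending lamination conjecture]\label{conj:E}
If $\rho,\rho'\in\X_\kappa$ have the same set of end invariants, and this set has at least two points and is not $\PL$, then $\rho\sim\rho'$.
\end{conj}

\subsection{An ending lamination theorem}

\begin{thm}\label{thm:main}
There is a constant $c_0\in(0,1/2)$ with the following property. Let $\U\subset\X$ be the open set of non-dihedral characters $\rho$ such that $|\mu(\rho)|<c_0$ and some curve has a non-real trace of modulus less than $c_0$. If $\rho\in\U$, $|\mu(\rho')|<c_0$ and $\E(\rho')=\E(\rho)$, then $\rho'\sim\rho$. Moreover $\E(\rho)$ is uncountable for $\rho\in\U$.
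\end{thm}

Note that $\rho'$ is not assumed to lie in $\U$, or to have the same boundary trace as $\rho$. The type-preserving characters in $\U$ are all non-discrete, by the Shimizu--Leutbecher lemma.

Let $\mathcal B_\kappa$ be the set of characters with no neighborhood in $\X_\kappa$ on which $\E$ is constant. It contains, for example, every character with a simple trace in $(-2,2)$, by \eqref{eq:nbr} and Lemma \ref{lem:usc}(a). A character outside $\mathcal B_\kappa$ is certainly not determined by its end invariants.

\begin{cor}\label{cor:dense}
If $|\kappa+2|<c_0$, then $\mathcal B_\kappa$ is the closure of $\U\cap\X_\kappa$. Hence the characters determined in $\X_\kappa$, up to equivalence, by their end invariants include an open dense subset of $\mathcal B_\kappa$.
\end{cor}

\subsection{The Cantor set conjecture}

\begin{thm}\label{thm:cantor}
Let $\kappa\in\CC$.
\begin{enumerate}
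\item[(a)] Conjecture \ref{conj:C} holds for Lebesgue almost every $\rho\in\X_\kappa$.
\item[(b)] It holds for every $\rho\in\X_\kappa$ if and only if $\kappa\in[2,\infty)$.
\end{enumerate}
\end{thm}

Thus for almost every $\rho\in\U\cap\X_\kappa$, the set $\E(\rho)$ is a Cantor set which determines $\rho$. Part (b) follows from Theorem \ref{thm:TWZ} and the next two theorems.

\begin{thm}\label{thm:real}
If $\kappa\in(2,\infty)$ and $\rho\in\X_\kappa$ has at least two end invariants, then $\rho$ is real.
\end{thm}

\subsection{Counterexamples}

\begin{thm}\label{thm:ex}
Let $\kappa\in\CC\setminus[2,\infty)$.
\begin{enumerate}
\item[(a)] For each odd prime $q$ there are a quadratic irrational $\xi$ and $(q-1)/2$ pairwise inequivalent characters in $\X_\kappa$, each with $\E(\rho)=\{\infty\}\cup(\xi+q\ZZ)$. So both conjectures fail on $\X_\kappa$.
\item[(b)] If $|\im\sqrt{\kappa-2}\,|>4$, there are a quadratic irrational $\xi$ and uncountably many $\rho\in\X_\kappa$ with $\E(\rho)=\{\xi,1/\xi\}$.
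\item[(c)] If $|\kappa+2|<c_0$, there is $\rho\in\X_\kappa$ such that $\E(\rho)$ is uncountable and has an isolated point.
\end{enumerate}
\end{thm}

\begin{rmk}
Tan later proposed Conjecture \ref{conj:C} with the stronger hypothesis that $\E(\rho)$ has two accumulation points \cite[Conjecture 3.2]{LS}, so countable examples may have been anticipated. Part (c) disproves that version as well.
\end{rmk}

\section{{\bf Proof of the ending lamination theorem}}\label{s:rigid}

Near $0\in\CC^3$, high powers of Dehn twists approximate three explicit flows. We show that $\E(\rho)$ determines the imaginary parts of small traces to first order, up to sign. The flows then determine $\rho$ to first order. Finally a shear magnifies any remaining error until it would be visible at first order.

The dynamics near $0$ was used by Ng and Tan \cite{NT} to find an open set of characters which fail Bowditch's conditions, and by Rebelo and Roeder \cite{RR} to prove local non-discreteness of the action. Obtaining flows from maps tangent to the identity is a familiar idea, see Nakai \cite{Nak}. The last step is in the spirit of Ratner's shearing argument \cite{Rat}.

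\subsection{The limit flows}
For $t\in\RR$ put
$$\Phi_1^t(x,y,z)=(x,\ y\cos tx-z\sin tx,\ y\sin tx+z\cos tx),$$
and define $\Phi_2^t,\Phi_3^t$ by permuting the coordinates cyclically. These flows generate a group $\F$ of biholomorphisms of $\CC^3$. It commutes with $G$ and preserves $Q(x,y,z)=x^2+y^2+z^2$. Let $\N=\{v\ne0: Q(v)=0\}$.

\begin{lem}\label{lem:approx}
For $\Phi\in\F$ there are $\gamma_r\in\Lambda$ such that $r^{-1}\gamma_r(rv)\to\Phi(v)$ as $r\downarrow0$, locally uniformly on $\CC^3$ together with derivatives. The reduced word $\gamma_r$ can be chosen to contain all three letters and to have any prescribed letter acting first.
\end{lem}

\begin{proof}
The map $(\tau_3\tau_2)^2$ fixes $x$ and acts on $(y,z)$ by a matrix $I+2xJ+O(x^2)$, where $J(y,z)=(-z,y)$. So its power with exponent $\lfloor t/2r\rfloor$ converges to $\Phi_1^t$ after rescaling. The same holds for the other flows, and we compose such powers to approximate $\Phi$. Derivatives converge because the maps are holomorphic.

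A fixed word in which each letter occurs an even number of times is tangent to the identity at $0$, so its rescalings converge to the identity. For $\{j,k,l\}=\{1,2,3\}$, the words $\tau_j\tau_k\tau_l\tau_k\tau_l\tau_j$ and $(\tau_j\tau_k\tau_l)^2$ are of this kind, and they realize all pairs of first and last letters. Inserting them before and between the powers prevents cancellation and gives the last assertion.
\end{proof}

\begin{lem}\label{lem:flow}
Let $v\in\N$.
\begin{enumerate}
\item[(a)] The norm takes every positive value on the orbit $\F v$.
\item[(b)] If $v'\in\CC^3$ and $|\im(\Phi v')_j|=|\im(\Phi v)_j|$ for all $\Phi\in\F$ and $j=1,2,3$, then $v'\sim v$.
\item[(c)] Given $M>0$ and finitely many non-zero vectors $\eta\in\CC^3$, there is $\Psi\in\F$ with $\Psi v=v$ and $|D\Psi_v\eta|>M$ for each of them.
\end{enumerate}
\end{lem}

\begin{proof}
Some coordinate of $v$ is not real, and after a cyclic permutation we may call it $x$. Put $u_\pm=y\pm iz$. Then
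$$u_+u_-=-x^2\ne0,\qquad |v|=(|u_+|+|u_-|)/\sqrt2,$$
and $\Phi_1^t$ multiplies $u_\pm$ by $e^{\pm itx}$. Write $\Phi^t_1v=(x,y(t),z(t))$. Along this flow line the norm takes exactly the values in $[\sqrt2|x|,\infty)$.

(a) The orbit is connected and unbounded, so it suffices to show that its closure contains $0$. If not, replace $v$ by a point of least norm in the closure. Then every non-real coordinate of every point of $\F v$ has modulus at least $|v|/\sqrt2$.

No point of $\F v$ has a zero coordinate. Indeed, $\Phi_2^t$ sends $(0,y,\pm iy)$ to a point with first coordinate $\pm iy\sin ty$. This is non-real for arbitrarily small $t$, since $iy^2$ and $iy^4$ cannot both be real.

It follows that a point of least norm has only one non-real coordinate. So $y,z$ are real and non-zero, and $x$ is imaginary. Now $\Phi_2^t$ rotates $(z,x)$ through a real angle, which preserves the norm. For small $t\ne0$ it makes both $x$ and $z$ non-real, a contradiction.

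(b) By analyticity in $t$, we have $\im y'(t)=\pm\im y(t)$ and $\im z'(t)=\pm\im z(t)$ with constant signs. After a sign change of $v'$, both signs are positive. Now
$$2i\bigl(\im y(t)+i\im z(t)\bigr)=u_+e^{itx}-\bar u_-e^{it\bar x},$$
and similarly for $v'$. Since $x\ne\bar x$ and $u_\pm\ne0$, linear independence of exponentials shows that $(x',u'_+,u'_-)$ is $(x,u_+,u_-)$ or $(\bar x,-\bar u_-,-\bar u_+)$. So $v'$ is $v$ or $(\bar x,-\bar y,-\bar z)$.

(c) By conjugating $\Psi$, we may move $v$ within its orbit, carrying the vectors $\eta$ along. We first arrange that $x$ is non-real and that one of $y(t),z(t)$ is real and non-zero for infinitely many $t$. If some point of the orbit has a coordinate which is neither real nor imaginary, take it as $x$. Then $y(t)=\frac12u_+e^{itx}(1+o(1))$ as $t$ tends to one of $\pm\infty$, so the argument of $y(t)$ is unbounded. Otherwise $x$ is imaginary, $y(t)$ and $z(t)$ are each real or imaginary, and $y(t)^2+z(t)^2=-x^2>0$. Then one of them is real and non-zero for each $t$.

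Say $y(t)\in\RR\setminus\{0\}$ infinitely often; the other case is the same. Write $\eta=(\eta_x,\eta_+,\eta_-)$ in the coordinates $(x,u_+,u_-)$. The $y$-component of $D\Phi_1^t\,\eta$ is
$$\tfrac12(\eta_++itu_+\eta_x)e^{itx}+\tfrac12(\eta_--itu_-\eta_x)e^{-itx}.$$
As $\eta\ne0$ and $\im x\ne0$, this has finitely many real zeros. So we may move to a point at which $y$ is real and non-zero and each $\eta$ has $y$-component $\eta_y\ne0$. For $n\in\ZZ$, the map $\Psi=\Phi_2^{2\pi n/y}$ fixes this point, and its derivative there is
$$\eta\longmapsto\eta+\frac{2\pi n}{y}\,\eta_y\,(z,0,-x).$$
Take $n$ large.
\end{proof}

\subsection{Reading traces from end invariants}

\begin{lem}\label{lem:ends}
There is $\varepsilon\in(0,1)$ such that if $|\rho_\Delta|<\varepsilon$, then each of the three arcs of $\Delta$ contains uncountably many end invariants of $\rho$.
\end{lem}

\begin{proof}
We may assume $\Delta$ is the base triangle. By Lemma \ref{lem:flow}(a), the compact set $\{Q=0,\ |v|\le1\}$ is covered by finitely many open sets $\{|\Phi v|<1/2\}$ with $\Phi\in\F$. Let
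$$K_r=\{\rho:|\rho|\le r,\ |\mu(\rho)|\le r^3\}.$$
On $K_r$ we have $|Q(\rho/r)|\le2r$, so these open sets cover $r^{-1}K_r$ for small $r$. By Lemma \ref{lem:approx} we can fix $r$ with the following property. For every $\rho\in K_r$ and every letter, some reduced word starting with that letter and containing all three letters sends $\rho$ into $K_r$.

Iterate, each time starting with either of the two letters which cause no cancellation. In each initial direction we obtain uncountably many rays with irrational, hence distinct, endpoints. Each ray meets infinitely many triangles of norm at most $r$, so its endpoint is an end invariant. Finally, $K_r$ is a neighborhood of $0$.
\end{proof}

For a curve $X$ with neighbors $Y_n$, let $D_\rho(X)$ be the number of $n$ such that the interior of $[Y_n,Y_{n+1}]$ meets $\E(\rho)$. This number may be infinite, and it depends only on $X$ and $\E(\rho)$.

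\begin{lem}\label{lem:width}
Suppose $r_k\downarrow0$ and $\rho_k/r_k\to v$, where $Q(v)=0$. If $X$ is the $j$th curve of the base triangle, then
$$\frac{4\log(1/r_k)}{r_k\,D_{\rho_k}(X)}\longrightarrow|\im v_j|.$$
\end{lem}

\begin{proof}
Apply \eqref{eq:nbr} to $\rho_k$ for large $k$. Since $x\to0$, the number $\lambda$ is close to $\pm i$, and $P,P'=O(r_k)$. Since $Q(v)=0$, we have $\mu=o(r_k^2)$. Therefore
\begin{equation}\label{eq:lims}
PP'/r_k^2\to-v_j^2/4,\qquad (\log|\lambda|)/r_k\to|\im v_j|/2 .
\end{equation}
Put $m_n=\max(|P\lambda^n|,|P'\lambda^{-n}|)$. If $m_n\le\varepsilon/10$, then the triangle $(X,Y_n,Y_{n+1})$ has norm less than $\varepsilon$, and $n$ is counted by Lemma \ref{lem:ends}. If $m_n\ge10$, then $|y_n|,|y_{n+1}|>4$, the arc is escaping, and $n$ is not counted.

If $|\lambda|=1$ or $PP'=0$, it follows that $D_{\rho_k}(X)=\infty$. If this happens for infinitely many $k$, then $\im v_j=0$ by \eqref{eq:lims}, as required. For the remaining $k$ we get
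$$D_{\rho_k}(X)\log|\lambda|=\log(1/|PP'|)+O(1).$$
The right side is $(2+o(1))\log(1/r_k)$ if $v_j\ne0$, and is at least $2\log(1/r_k)$ for large $k$ if $v_j=0$. In both cases the result follows from \eqref{eq:lims}.
\end{proof}

Put $d(\rho,\rho')=\min_{g\in G}|\rho-g\rho'|$.

\begin{lem}\label{lem:first}
Suppose that $r_k\downarrow0$, $\rho_k/r_k\to v\in\N$, $\mu(\rho_k')=o(r_k^2)$ and $\E(\rho'_k)=\E(\rho_k)$. Then $d(\rho_k,\rho'_k)=o(r_k)$.
\end{lem}

\begin{proof}
We first show that $\rho'_k\to0$. For each fixed $\Delta$ we have $(\rho_k)_\Delta\to0$. By Lemmas \ref{lem:ends} and \ref{lem:esc}, each fixed edge is therefore low for $\rho'_k$ when $k$ is large. In particular the base triangle is low, so $(\rho'_k)$ is bounded. For any limit point $\sigma$, we have $\mu(\sigma)=0$ and every edge is low. So curves of trace at most $2$ in modulus are dense, and $\E(\sigma)=\PL$. By Theorem \ref{thm:TWZ}, $\sigma$ is dihedral or lies in $[-2,2]^3$. In either case $\mu(\sigma)=0$ forces $\sigma=0$.

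It suffices to prove the estimate along subsequences on which either $\rho'_k/r_k\to v'$ or $|\rho_k'|/r_k\to\infty$. In the first case $Q(v')=0$. Given $\Phi\in\F$, take $\gamma_r$ from Lemma \ref{lem:approx}. The characters $\gamma_{r_k}\rho_k$ and $\gamma_{r_k}\rho'_k$ have the same end invariants, and after division by $r_k$ they converge to $\Phi v$ and $\Phi v'$. By Lemmas \ref{lem:width} and \ref{lem:flow}(b), $v'\sim v$, as required.

In the second case, exchange the two sequences and rescale by $|\rho'_k|$. The same argument shows that a unit vector in $\N$ is equivalent to $0$, which is absurd.
\end{proof}

\subsection{From first order to equality}
Let $S_r=\{\rho: r/2\le|\rho|\le2r,\ |\mu(\rho)|\le r^3\}$.

\begin{prop}\label{prop:shell}
Let $r$ be sufficiently small. If $\rho\in S_r$, $|\mu(\rho')|\le r^3$ and $\E(\rho')=\E(\rho)$, then $\rho'\sim\rho$.
\end{prop}

\begin{proof}
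Suppose there are counterexamples $(\rho_k,\rho'_k)$ with $r_k\downarrow0$. Then $(\gamma\rho_k,\gamma\rho'_k)$ is also a counterexample whenever $\gamma\in\Lambda$ and $\gamma\rho_k\in S_{r_k}$. Let $d_k>0$ be the supremum of $d(\gamma\rho_k,\gamma\rho'_k)$ over these $\gamma$. Any sequence of points of $r_k^{-1}S_{r_k}$ has a subsequence converging in $\N$, so Lemma \ref{lem:first} gives $d_k=o(r_k)$. Replacing the pairs, we may assume that $d(\rho_k,\rho'_k)\ge d_k/2$.

Pass to a subsequence such that $\rho_k/r_k\to v\in\N$ and, for each $g\in G$,
$$\frac{g\rho'_k}{r_k}\to v_g,\qquad \frac{g\rho'_k-\rho_k}{|g\rho'_k-\rho_k|}\to\eta_g .$$
By Lemma \ref{lem:flow}(a) and (c), there is $\Phi\in\F$ with $|\Phi v|=1$ and $|D\Phi_v\eta_g|>3$ for all $g$. Let $\gamma=\gamma_{r_k}$ be given by Lemma \ref{lem:approx}. For large $k$ we have $\gamma\rho_k\in S_{r_k}$. If $v_g=v$, convergence of derivatives gives
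$$|g\gamma\rho'_k-\gamma\rho_k|\ge3|g\rho'_k-\rho_k|\ge\tfrac32d_k .$$
If $v_g\ne v$, the left side is asymptotic to $r_k|\Phi v_g-\Phi v|$, so it again exceeds $\frac32d_k$. This contradicts the definition of $d_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r<\min(\varepsilon/2,10^{-3})$ as in Proposition \ref{prop:shell}, and put $c_0=r^3$. Let $\rho\in\U$, and let $X$ have non-real trace with $|x|<c_0$. In \eqref{eq:nbr} we have $1<|\lambda|<2$ and $|PP'|\le c_0$. So for some $n$ both $|P\lambda^n|$ and $|P'\lambda^{-n}|$ are at most $2\sqrt{c_0}$. The triangle $(X,Y_n,Y_{n+1})$ then has norm at most $11\sqrt{c_0}<r/2$.

Since $\rho$ is not dihedral, $(P,P')\ne(0,0)$, so the norms of the triangles around $X$ are unbounded. Consecutive norms differ by a factor of at most $1+|x|<2$. Hence $\gamma\rho\in S_r$ for some $\gamma\in\Lambda$. Now apply Proposition \ref{prop:shell} to $(\gamma\rho,\gamma\rho')$, and Lemma \ref{lem:ends} to $\gamma\rho$.
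\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
The set $\mathcal B_\kappa$ is closed, and it contains $\U\cap\X_\kappa$ because equivalence classes are finite. Conversely, let $V\subset\X_\kappa$ be open, connected and disjoint from $\U$. A dihedral character $(0,0,z_0)$ is a limit of points $(x,0,z)\in\U\cap\X_\kappa$. So $V$ contains no dihedral character, and in particular $V$ is smooth.

On $V$ the trace functions of all curves omit the set $\{|x|<c_0\}\setminus\RR$, so they form a normal family. By Hurwitz's theorem, each limit is either finite everywhere or identically $\infty$. Thus a sequence of traces which is bounded at one point of $V$ has a subsequence bounded at every point of $V$. So $\E$ is constant on $V$.
\end{proof}

\section{{\bf When the Cantor set conjecture holds}}

\subsection{Almost every character}
We adapt the argument by which Adams \cite{Ada} and Ghys \cite{Ghy} describe the ends of generic trees and leaves. Our invariant measure has infinite mass, and low triangles supply the finiteness that is needed.

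\begin{proof}[Proof of Theorem \ref{thm:cantor}(a)]
By Theorem \ref{thm:TWZ} we may assume $\kappa\ne2$. The form $\omega=dx\wedge dy/(2z-xy)$ extends to a nowhere vanishing holomorphic form on the smooth part of $\X_\kappa$, and $\tau_j^*\omega=-\omega$. So $\nu=|\omega|^2$ is a $\Lambda$-invariant measure in the Lebesgue class. It is finite on compact sets. At the singular point of $\X_{-2}$ this holds because the shell $r/2\le|\rho|\le r$ has measure $O(r^2)$, by rescaling.

Discard the invariant null set on which some curve has $x\in\RR$ or $x^2=\mu$. By Lemma \ref{lem:usc}(a), all end invariants are now irrational. A Farey arc then meets $\E(\rho)$ exactly when it contains an infinite set of curves with bounded traces, which is a Borel condition on $\rho$. Call a triangle \emph{branching} if all three of its arcs meet $\E(\rho)$.

Let $F_n$ be the set of $\rho$ for which the base triangle is low and there is a unique nearest branching triangle $\Delta$, at distance $n$. Put $f_n(\rho)=\rho_\Delta$. The sets $F_n$ are disjoint and lie in one compact set. Since $f_n$ is given piecewise by elements of $\Lambda$,
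$$\sum_n\nu(f_n(F_n))\le\sum_n\nu(F_n)<\infty .$$
So the set $Z$ of points which lie in infinitely many $f_n(F_n)$ is null.

Suppose $\E(\rho)$ has at least three points, including an isolated point $\xi$. Let $H$ be the union of the lines in the dual tree which join points of $\E(\rho)$. It is a subtree, and its trivalent vertices are the branching triangles. The ray from a branching triangle to $\xi$ contains a last branching triangle $\Delta$. Let $\Delta_n$ be the triangle $n$ steps further along. Then $\Delta$ is the unique branching triangle nearest to $\Delta_n$.

Each edge crossed by this ray has end invariants on both sides, so it is low. As $\xi$ is irrational, Lemma \ref{lem:esc}(c) shows that infinitely many $\Delta_n$ are low. For these $n$ we have $\rho_{\Delta_n}\in F_n$ and $f_n(\rho_{\Delta_n})=\rho_\Delta$. Hence $\rho$ lies in the null set $\Lambda Z$.

So for almost every $\rho$ with at least three end invariants, $\E(\rho)$ is perfect. By Theorem \ref{thm:TWZ} it is also nowhere dense.
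\end{proof}

\subsection{Real boundary trace greater than two}
Cantat \cite{Can} proved that for $\kappa>2$ the bounded orbits of an Anosov mapping class are real, using the theory of Bedford, Lyubich and Smillie \cite{BLS}. For an arbitrary pair of end invariants we apply the maximum principle twice.

\begin{proof}[Proof of Theorem \ref{thm:real}]
\emph{Step 1: level sets of a trace.} Let $X$ be a curve, and choose a basis with $A=X$. Fix $x=\lambda+\lambda^{-1}$ with $x^2\ne4,\mu$, and choose $a,b$ with $a^2=(x^2-\mu)/(x^2-4)$ and $b^2=a^2-1$. By \eqref{eq:nbr}, the characters in $\X_\kappa$ with this value of $x$ are parametrized by $\zeta\in\CC^*$ as follows:
$$A\mapsto\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
B\mapsto\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}\begin{pmatrix}a&b\\b&a\end{pmatrix}.$$
By \eqref{eq:word}, the trace of a curve $Y\ne X$ is a Laurent polynomial in $\zeta$. Since $a\ne0$, its extreme terms have degrees exactly $\pm i(X,Y)$.

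Suppose $x\in(-2,2)$. Then $a,b$ are real, because $\mu>4$. If $|\zeta|=1$, the image lies in $\mathrm{SU}(1,1)$ and the character is real. If $|\zeta|\ne1$, then $B$ maps one of the two closed discs bounded by the unit circle into its interior, while $A$ preserves that disc. By \eqref{eq:word}, every $Y\ne X$ is then loxodromic. Thus
\begin{equation}\label{eq:real}
\text{if $X\ne Y$, $x\in(-2,2)$ and $y\in[-2,2]$, then the character is real.}
\end{equation}

\emph{Step 2: a uniform bound.} Let $(X_n)$ and $(Y_n)$ be sequences of distinct curves with bounded $\rho$-traces which converge to two different end invariants. Passing to subsequences, we may assume they lie in disjoint Farey arcs $I$ and $J$ respectively.

Suppose that for some $\sigma\in\X_\kappa$ and some $n$, the traces of $X_n$ and $Y_n$ have modulus at most $2$. By Lemma \ref{lem:esc}(a) and (b), all edges along the path from $\partial I$ to $\partial J$, these two included, are low for $\sigma$. They have no common endpoint, so one of the finitely many triangles between them is low. Hence $\sigma$ lies in a compact set independent of $n$. Fix any curve $U$, and let $R>0$ bound $|u|$ on this set.

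\emph{Step 3: the maximum principle.} Let $g(\lambda+\lambda^{-1})=\bigl|\log|\lambda|\bigr|$ be the Green function of $[-2,2]$, and put $h=g(2u/R)$. With $X=X_n$ and $Y=Y_n$, we claim that on $\X_\kappa$
\begin{equation}\label{eq:green}
i(X,Y)\,h\le i(U,X)\,g(y)+i(U,Y)\,g(x).
\end{equation}
Consider first a level set with $x\in(-2,2)$. The continuous function $i(X,Y)h-i(U,X)g(y)$ of $\zeta$ is subharmonic off the non-empty compact set $\{y\in[-2,2]\}$. It vanishes on that set, by \eqref{eq:real} and Step 2. It is bounded above near $\zeta=0,\infty$, by the degrees found in Step 1. So it is non-positive. By continuity and openness of the function $x$, \eqref{eq:green} holds wherever $x\in[-2,2]$.

Now consider a level set of $y$ with $y^2\ne4,\mu$. There $i(X,Y)h-i(U,Y)g(x)$ is bounded above, is subharmonic off $\{x\in[-2,2]\}$, and is at most the constant $i(U,X)g(y)$ on that set. So \eqref{eq:green} holds on these level sets, and hence everywhere by density.

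Finally let $\|\cdot\|$ be a norm on homology. We have $i(U,X_n)=O(\|X_n\|)$ and $i(U,Y_n)=O(\|Y_n\|)$, and both norms tend to infinity. Since the limiting slopes differ, $i(X_n,Y_n)$ is comparable to $\|X_n\|\,\|Y_n\|$. Evaluating \eqref{eq:green} at $\rho$ and letting $n\to\infty$ gives $h(\rho)=0$. So $u$ is real, for every curve $U$.
\end{proof}

\section{{\bf Construction of the counterexamples}}\label{s:examples}

Fix $\kappa\notin[2,\infty)$, and choose $\delta$ with $\delta^2=\kappa-2$ and $\im\delta>0$. Thus $\mu=4+\delta^2\notin[4,\infty)$. We build characters with an infinite chain of nearly parabolic curves, separated by large twists. The choice of their complex lengths is suggested by Minsky's pivot theorem \cite{Min}. To exclude other end invariants we compare with characters in which a generator is exactly parabolic.

\subsection{The parabolic models}
For $t\in\RR$ let $\sigma_t=(t,2,t+\delta)\in\X_\kappa$. It is the character of
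$$A=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}1&\delta\\0&1\end{pmatrix}.$$
Recall that in $\PL$ we have $A=\infty$ and $A^kB=k$. Define
$$\mathcal P_t=\begin{cases}\{0\}&\text{if }|t|>2,\\ \{0,\infty\}&\text{if }|t|=2,\\ q\ZZ\cup\{\infty\}&\text{if }t=2\cos(\pi p/q),\ q\text{ an odd prime},\ 0<p<q.\end{cases}$$

\begin{lem}\label{lem:model}
In each of these cases, a closed arc disjoint from $\mathcal P_t$ misses $\E(\sigma)$ for all $\sigma$ near $\sigma_t$.
\end{lem}

\begin{proof}
The matrix $A$ preserves the upper half-plane $\HH$, and $B$ maps $\overline\HH$ onto a horodisc $D$ based at $\infty$. No non-central power of $A$ fixes $\infty$. The images of $D$ under these powers are finite in number or shrink to the fixed points of $A$, so they lie in a bounded subset of $\CC$. Hence the maps $BA^kB$ with $A^k\ne\pm I$ send $\HH$ into one compact subset of $\HH$. By the Schwarz--Pick lemma they contract the hyperbolic metric by a fixed factor $\alpha<1$, and $A^{\pm1},B$ do not expand it.

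Let $W\notin\mathcal P_t\cup\{A\}$ be a curve, and let $m'$ be the number of non-central factors $A^{k_j}$ in \eqref{eq:word}. By \S\ref{ss:farey}, $m'=i(W,Z)\ge1$ for some $Z\in\mathcal P_t\cup\{A\}$. The word $W^n$ contains at least $(nm'-1)/2$ disjoint contracting subwords $BA^kB$. Letting $n\to\infty$, we see that $W$ has an eigenvalue of modulus at least $\alpha^{-m'/4}$. In particular its trace is not in $[-2,2]$.

If distinct curves converge to a point outside the closed set $\mathcal P_t\cup\{A\}$, then $m'\to\infty$. So $\E(\sigma_t)\subset\mathcal P_t\cup\{A\}$. If $|t|>2$, then $t^2\ne\mu$, so $A\notin\E(\sigma_t)$ by Lemma \ref{lem:usc}(a). Now apply Lemma \ref{lem:usc}(b).
\end{proof}

\subsection{One large twist}
For $|a|\le3$ and $b$ near $2$, let $\beta(a,b)$ be the square root of $\delta^2+(a^2-4)(b^2-4)/4$ which is near $\delta$. The characters in $\X_\kappa$ with first coordinates $a,b$ are $(a,b,ab/2\pm\beta(a,b))$. Let $\chi(a,b)$ be the one with the plus sign. Write $b=2\cos\theta$, $\beta=\beta(a,b)$, and let $y_n$ be the trace of $AB^n$ under $\chi(a,b)$. Then
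\begin{equation}\label{eq:yn}
\begin{aligned}
y_n&=a\cos n\theta+\beta\,\frac{\sin n\theta}{\sin\theta},\\
\beta_n&:=y_{n+1}-\tfrac12by_n=\beta\cos n\theta-a\sin\theta\sin n\theta .
\end{aligned}
\end{equation}

Let $N$ be a large odd integer, let $k\in\{1,2\}$, and let $V_N$ be the closed disc of radius $1/N$ about $2$. Put $\theta=k\pi/(N-s)$, so that $N\theta=k\pi+s\theta$. As $N\to\infty$,
$$(-1)^ky_N\to a+\delta s,\qquad(-1)^k\beta_N\to\delta,$$
uniformly for $|a|\le3$ and $|s|\le7/|\delta|$. By Rouch\'e's theorem, for each $c\in V_N$ the equation $(-1)^ky_N=-c$ has a unique solution $s$ in this disc. It is continuous in $(a,c)$, and $s=-(a+2)/\delta+o(1)$ uniformly. Let
$$b=b_k(a,c)=2\cos\theta=2+O(N^{-2})$$
be the corresponding trace. For large $N$ it lies in $V_N$.

The triple of $\chi(a,b)$ in the basis $(B^{-1},AB^N)$ is $(b,\,y_N,\,by_N/2-\beta_N)$. Multiplying the last two entries by $(-1)^{k+1}$ gives $(b,\,c,\,bc/2+(-1)^k\beta_N)$. This triple lies in $\X_\kappa$, and $(-1)^k\beta_N$ is near $\delta$. Therefore, up to a sign change,
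\begin{equation}\label{eq:step}
\text{$\chi(a,b)$ has triple $\chi(b,c)$ in the basis $(B^{-1},AB^N)$.}
\end{equation}

Call the Farey arcs $[AB^n,AB^{n+1}]$ with $n\notin\{-1,0,N-1,N\}$ the \emph{side arcs} of the basis $(A,B)$.

\begin{lem}\label{lem:side}
Let $k=1$, and let $a_*$ be $2$ or $2\cos(\pi p/q)$ with $q$ an odd prime and $0<p<q/2$. Alternatively, let $k=2$, $a_*=2$ and $\im\delta>4$. For all large odd $N$, if $|a-a_*|\le1/N$ and $c\in V_N$, then $\chi(a,b_k(a,c))$ has no end invariant at $B$ or in a side arc.
\end{lem}

\begin{proof}
As $N\to\infty$, $s$ tends to $-(a_*+2)/\delta\notin\RR$. So $\theta\notin\RR$ and $b\notin[-2,2]$. Also $b^2\to4\ne\mu$. By Lemma \ref{lem:usc}(a), $B$ is not an end invariant.

Suppose that along a sequence $N\to\infty$, with admissible $a$ and $c$, the side arc with index $n=n(N)$ contains an end invariant. Then $\min(|y_n|,|y_{n+1}|)\le3+|\mu|$. Otherwise the arc would be escaping, and its endpoints would be excluded by Lemma \ref{lem:usc}(a). By \eqref{eq:yn} and the inequality $|\cos w|\le1+|\sin w|$, one of $\sin n\theta$ and $\sin(n+1)\theta$ is $O(|\theta|)$. Hence for some $h\in\ZZ$,
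$$n\theta=h\pi+e\theta,\qquad e=\Bigl(n-\frac{hN}k\Bigr)+\frac{hs}k=O(1).$$
Taking imaginary parts shows that $h$ is bounded, and then so is $m=n-hN/k$. Pass to a subsequence on which $h$ and $m$ are constant. By \eqref{eq:yn}, for each fixed integer $l$,
\begin{equation}\label{eq:rows}
(-1)^hy_{n+l}\to t+(m+l)\delta,\qquad\text{where } t=a_*-\frac hk(a_*+2)\in\RR .
\end{equation}

If $h/k\notin\ZZ$, then $k=2$ and $m\in\ZZ+\frac12$. All the limits in \eqref{eq:rows} then have modulus greater than $2$, while $b\to2$. So our arc and the two adjacent arcs are escaping for large $N$, a contradiction.

If $h/k\in\ZZ$, then $m\in\ZZ$. In the basis $(AB^{n-m},B)$ our characters converge to $\sigma_t$, up to a sign change, and our arc is the one with index $m$. If $h/k\ne0,1$, then $|t|>2$ because $a_*>0$, and the arc misses $\mathcal P_t=\{0\}$. If $h/k$ is $0$ or $1$, then $t$ is $a_*$ or $-2$, and $m\ne-1,0$ by the definition of a side arc. The arc then lies in $[-1,1]\setminus\{0\}$, so it again misses $\mathcal P_t$. This contradicts Lemma \ref{lem:model}.
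\end{proof}

\subsection{Infinite chains}
Define bases $(A_j,B_j)$, for $j\in\ZZ$, by
$$(A_1,B_1)=(A,B),\qquad(A_{j+1},B_{j+1})=(B_j^{-1},A_jB_j^N).$$
This substitution acts on $\PL$ by $f(\xi)=1/(N-\xi)$. The attracting fixed point of $f$ is $\xi_N=(N-\sqrt{N^2-4})/2$, and the repelling one is $1/\xi_N$.

Put $I_j=f^{j-1}[-1,1]$. The arc $I_1$ consists of $B$ and the arcs $[AB^n,AB^{n+1}]$ with $n\ne-1,0$. The two with $n=N-1,N$ make up $I_2$. Hence
\begin{equation}\label{eq:decomp}
I_j=\{B_j\}\cup I_{j+1}\cup\bigl(\text{the side arcs of }(A_j,B_j)\bigr).
\end{equation}
The arcs $I_j$ shrink to $\xi_N$ as $j\to\infty$, and exhaust $\PL\setminus\{1/\xi_N\}$ as $j\to-\infty$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Fix $x_0$ with $|x_0|\le3$. The map $(x_j)_{j\ge1}\mapsto(b_1(x_{j-1},x_{j+1}))_{j\ge1}$ sends the compact convex set $\prod_{j\ge1}V_N$ continuously to itself. By the Schauder--Tychonoff theorem it has a fixed point. Let $\rho=\chi(x_0,x_1)$. By \eqref{eq:step}, the triple of $\rho$ in the basis $(A_j,B_j)$ is $\chi(x_{j-1},x_j)$ up to a sign change, for all $j\ge1$. So the curves $B_j$ have bounded traces, and $\xi_N\in\E(\rho)$. By Lemma \ref{lem:side} with $a_*=2$ and \eqref{eq:decomp}, for large $N$ we have
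\begin{equation}\label{eq:isolated}
\E(\rho)\cap I_2=\{\xi_N\}.
\end{equation}

(a) Take $x_0=2\cos(\pi p/q)$ for $0<p<q/2$, using the same large $N$ for all $p$. Lemma \ref{lem:side} now also applies to $j=1$, so $\E(\rho)\cap[-1,1]=\{\xi_N\}$. As $N\to\infty$ we have $\rho\to\sigma_{x_0}$, so Lemma \ref{lem:model} gives $\E(\rho)\cap[1,q-1]=\emptyset$. Since $\rho(A)^q=\pm I$, the closed set $\E(\rho)$ is invariant under translation by $q$. Therefore
$$\E(\rho)=\{\infty\}\cup(\xi_N+q\ZZ),$$
whatever the value of $p$. These characters are inequivalent because the numbers $|x_0|$ differ.

(b) For any sequence $(k_j)\in\{1,2\}^\ZZ$, the same fixed point theorem gives $(x_j)\in V_N^\ZZ$ with $x_j=b_{k_j}(x_{j-1},x_{j+1})$. Put $\rho=\chi(x_0,x_1)$. Changes of basis are invertible, so \eqref{eq:step} identifies the triple of $\rho$ in every basis $(A_j,B_j)$ as before. By Lemma \ref{lem:side} and \eqref{eq:decomp}, $\E(\rho)=\{\xi_N,1/\xi_N\}$, for one large $N$ independent of $(k_j)$. Finally $|x_j^2-4|=(4+o(1))k_j^2\pi^2/N^2$ uniformly, so $\rho$ determines the sequence $(k_j)$.

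(c) In the first construction take $x_0$ non-real with $|x_0|<c_0$. Then $\rho\in\U$, so $\E(\rho)$ is uncountable by Theorem \ref{thm:main}. By \eqref{eq:isolated}, $\xi_N$ is an isolated point.
\end{proof}

\section{{\bf Further directions and related results}}

Theorem \ref{thm:main} requires $\kappa$ to be near $-2$, since its proof takes place near the origin. It would be interesting to know for which other $\kappa$ the end invariants determine a generic character of $\mathcal B_\kappa$. We also do not decide whether $\mathcal B_\kappa$ contains every character with an end invariant. This amounts to asking whether $\E$ can be constant and non-empty on an open subset of $\X_\kappa$, and is related to the questions on Fatou components in \cite{RR}.

Two special cases of Conjecture \ref{conj:E} are not settled here. For $\kappa>2$, Theorem \ref{thm:real} reduces it to real characters. For the characters of hyperbolic two-bridge links, Lee and Sakuma \cite{LS} computed $\E(\rho)$ and conjectured that it determines $\rho$. These representations are discrete, so they lie outside $\U$.

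For surfaces of higher complexity, it is suggested in \cite{TWZ1} that a set of more than two end invariants should be perfect. Our results indicate that this should be asked for almost every character. The proof of Theorem \ref{thm:cantor}(a) would need a substitute for the dual tree and for Lemma \ref{lem:esc}.

\begin{thebibliography}{99}

\bibitem{Ada} S. Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of $\CC^2$. IV}, Invent. Math. \textbf{112} (1993), 77--125.

\bibitem{Bow} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. \textbf{77} (1998), 697--736.

\bibitem{Can} S. Cantat, \emph{Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J. \textbf{149} (2009), 411--460.

\bibitem{GM} S. Ghazouani and F. Martin-Baillon, \emph{Spectrum of $\mathrm{SL}(2,\RR)$-characters: the once-punctured torus case}, arXiv:2603.25714.

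\bibitem{Ghy} \'E. Ghys, \emph{Topologie des feuilles g\'en\'eriques}, Ann. of Math. \textbf{141} (1995), 387--422.

\bibitem{LS} D. Lee and M. Sakuma, \emph{Simple loops on 2-bridge spheres in 2-bridge link complements}, arXiv:1104.3462.

\bibitem{Min} Y. N. Minsky, \emph{The classification of punctured-torus groups}, Ann. of Math. \textbf{149} (1999), 559--626.

\bibitem{Nak} I. Nakai, \emph{Separatrices for non solvable dynamics on $\CC,0$}, Ann. Inst. Fourier \textbf{44} (1994), 569--599.

\bibitem{NT} S. P. K. Ng and S. P. Tan, \emph{The complement of the Bowditch space in the $\SL$ character variety}, arXiv:math/0603418.

\bibitem{Rat} M. Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. \textbf{118} (1983), 277--313.

\bibitem{RR} J. Rebelo and R. Roeder, \emph{Dynamics of groups of automorphisms of character varieties and Fatou/Julia decomposition for Painlev\'e 6}, arXiv:2104.09256.

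\bibitem{TWZ1} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{The $\SL$ character variety of the one-holed torus}, arXiv:math/0509033.

\bibitem{TWZ2} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalized Markoff maps and McShane's identity}, Adv. Math. \textbf{217} (2008), 761--813.

\bibitem{TWZ3} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{End invariants for $\SL$ characters of the one-holed torus}, Amer. J. Math. \textbf{130} (2008), 385--412; arXiv:math/0511621.

\end{thebibliography}

\end{document}
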